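\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bk}{\mathbf k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact diffractive scattering in the quantum non-linear
Schr\"odinger equation with $\delta$-type impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact two-particle scattering matrix of the quantum
non-linear Schr\"odinger equation with a $\delta$-type impurity, for all
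real values of the two couplings. It contains a diffracted wave, which we
express through Jacobi theta functions. The same construction gives the
scattering states of clusters and a closed equation for the bound state
energies. For repulsive couplings and any number $n$ of particles we prove
asymptotic completeness. We also show, for every $n\ge2$, that the only
conserved functions of the asymptotic momenta are the functions of the
energy. This corrects the factorized scattering matrix derived for this
model from the reflection--transmission algebra.
\end{abstract}

\section{Introduction}

The non-linear Schr\"odinger (NLS) model with a point-like impurity is one
of the simplest field theories in which interacting particles are both
reflected and transmitted by a defect. It has a bulk coupling $g$ and an
impurity coupling $\eta$. Caudrelier, Mintchev and Ragoucy \cite{CMR,CMRlet}
proposed an exact solution for $g>0$, $\eta\ge0$, based on the
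reflection--transmission (RT) algebra. Its scattering matrix is factorized
and conserves the modulus of each momentum.

Later work points in another direction. The many-body problem solved by the
Bethe ansatz in \cite{CC} contains, like Gaudin's model \cite{Gau}, an
additional interaction between particles at mirror positions $x$ and $-x$
(see \cite{BG}). For the local interaction, the two-particle states that are
odd under $x\to-x$ still have Bethe form \cite{ZBK,JPAO,Ols}. The even states
are out of reach of that method, and are presumed non-integrable in
\cite{Ols}. They have been treated by integral equations solved numerically,
as in Rosenthal's work on the $\delta$-function helium atom \cite{Ros}. For
scattering by intersecting $\delta$-barriers, Yu, Qiu and Cai \cite{YQC}
obtain the singular part of the amplitude exactly and the remainder from a
Fredholm equation.

The goal of this paper is to find the scattering theory of the local model.
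We solve the even two-particle sector in closed form, with no condition on
the sign or size of $g$ and $\eta$ (theorems \ref{bound} and \ref{smatrix}).
In the range of couplings of \cite{CMR} we treat all particle numbers. The
theory is asymptotically complete (theorem \ref{complete}), but for
$g,\eta>0$ it is not factorized in any sector with at least two particles
(theorem \ref{charges}).

Our starting point is the Sommerfeld--Maliuzhinets method \cite{Mal}. It was
applied to three-body problems with contact interactions by McGuire and Hurst
\cite{MH}, Gaudin and Derrida \cite{GD} and Lipszyc \cite{Lip}, who set up the
functional equations and solved special cases. Lamacraft \cite{Lam} used it to
relate diffraction to the failure of the Yang--Baxter equation, and found the
amplitude to first order in that failure. The reduction of vector functional
equations to a scalar problem on a Riemann surface is known in diffraction
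theory \cite{AS}, and the use of the Szeg\H o kernel in matrix
Riemann--Hilbert problems can be found in \cite{Kor}. What is new here, to
our knowledge, is the solution of the present model at arbitrary couplings,
together with the results for $n$ particles.

Section \ref{model} introduces the model and its quantum field. The
two-particle equations are solved in section \ref{two}, and section \ref{scat}
develops the scattering theory. In section \ref{disc} we compare with
\cite{CMR} and say what remains open. The longer proofs are in appendices A--C.

\section{The local NLS model with impurity}\label{model}

\subsection{The Hamiltonian}

Let $\cH^{(n)}$ be the space of symmetric functions in $L^2(\RR^n)$, and let
$(\Phi(x)\psi)^{(n-1)}=\sqrt n\,\psi^{(n)}(x,\cdot)$ be the canonical field on
the Fock space $\bigoplus_n\cH^{(n)}$. We write $\Phi(f)=\int\bar f\Phi$ and
$\Phi^\dagger(f)$ for its adjoint. For $g,\eta\in\RR$ the energy is
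\begin{equation}\label{energy}
\cE(\psi)=\int_\RR\big(\|\partial_x\Phi(x)\psi\|^2+g\|\Phi(x)^2\psi\|^2\big)dx
+2\eta\|\Phi(0)\psi\|^2 .
\end{equation}
This is the normal ordered form of the classical energy in \cite{CMR}. On
$\cH^{(n)}$ we split it as $\cE(\psi)=\|\nabla\psi\|^2+V(\psi)$. By the trace
inequality, $\cE$ is closed and bounded below on the Sobolev space $H^1$. It
defines the self-adjoint operator
\begin{equation}\label{ham}
H=-\sum_j\partial_j^2+2g\sum_{i<j}\delta(x_i-x_j)+2\eta\sum_j\delta(x_j).
\end{equation}
We call the hyperplanes $x_i=x_j$ and $x_j=0$ \emph{walls}. The elementary
amplitudes are
\[
S(k)=\frac{k-ig}{k+ig},\qquad T(k)=\frac{k}{k+i\eta},\qquad
R(k)=\frac{-i\eta}{k+i\eta}.
\]

\subsection{Quantum field}

The following standard fact identifies \eqref{ham} with the boundary problem
posed in \cite{CMR}, the cubic term being $\Phi^\dagger\Phi\Phi$.

\begin{theo}
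Let $\Phi(t,x)=e^{itH}\Phi(x)e^{-itH}$, and let $\varphi,\psi$ be finite
particle vectors in the domain of $H$. Then
$U(t,x)=\langle\varphi,\Phi(t,x)\psi\rangle$ is continuous in $x$, vanishes
as $|x|\to\infty$, and satisfies
\begin{gather*}
(i\partial_t+\partial_x^2)U=2g\langle\Phi(t,x)\varphi,\Phi(t,x)^2\psi\rangle,
\qquad x\ne0,\\
\partial_xU(t,+0)-\partial_xU(t,-0)=2\eta\,U(t,0).
\end{gather*}
\end{theo}
\prf It suffices to take $t=0$. We have $U\in H^1(\RR)$ and
$\partial_tU\in L^2$. The cubic term is in $L^2$, because
$\|\Phi(x)\varphi\|$ is bounded and $\|\Phi(x)^2\psi\|$ is square integrable.
For $f,\varphi,\psi$ of class $H^1$ the canonical commutation relations give
\begin{multline}\label{comm}
\cE(\Phi^\dagger(f)\varphi,\psi)-\cE(\varphi,\Phi(f)\psi)\\
=\int\bar f'\,\partial_xU+2\eta\bar f(0)U(0,0)
+2g\int\bar f(x)\langle\Phi(x)\varphi,\Phi(x)^2\psi\rangle dx .
\end{multline}
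The left-hand side equals $i\partial_t\int\bar fU$. This is the weak form of
the equation and of the jump condition.\finprf

\section{The two-particle problem}\label{two}

We assume $g\eta\neq0$, the other cases being elementary.

\subsection{Functional equations}

A symmetric function $\psi(x_1,x_2)$ that is even or odd under $x\to-x$ is
determined by
\[
\Psi(x)=\begin{pmatrix}\psi(x_1,x_2)\\ \psi(x_1,-x_2)\end{pmatrix},
\qquad x\in\Lambda=\{0<x_2<x_1\}.
\]
In the even sector the interactions become the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
\Psi_1-\Psi_2&=0,&(\partial_2-\eta)(\Psi_1+\Psi_2)&=0&&\text{on }x_2=0,\\
(\partial_1-\partial_2-g)\Psi_1&=0,&(\partial_1-\partial_2)\Psi_2&=0
&&\text{on }x_1=x_2 .
\end{aligned}
\end{equation}
In the odd sector the last one is replaced by $\Psi_2=0$. If
$\Psi\in H^2(\Lambda)$ satisfies these conditions, then $\psi$ is in the
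domain of $H$, which acts as $-\Delta$.

Fix a real energy $E=k^2\ne0$, with $k>0$ or $k\in i\RR_+$. For
$\theta\in\CC$ put
\begin{gather*}
\bk=(k_1,k_2)=k(\cos\theta,\sin\theta),\\
s=k_1+k_2,\qquad u=k_1-k_2,\qquad p=k_1k_2,\qquad w=su=E\cos2\theta .
\end{gather*}
With $\sigma_j$ the Pauli matrices, define
\begin{gather*}
K(q)=R(q)+T(q)\sigma_1,\qquad Y_\pm(q)=\operatorname{diag}(S(q),\pm1),\\
A_\pm=K(k_2)Y_\pm(s)K(k_1)Y_\pm(u).
\end{gather*}
The reflection equation is the statement that $A_\pm$ is a symmetric matrix.
Multiplying out, one finds that it holds for $A_-$. Writing $Y=Y_+$, $A=A_+$
and $D=(k_1+i\eta)(k_2+i\eta)(s+ig)(u+ig)$, one finds instead
\begin{equation}\label{A}
DA=a_0+i(a_1\sigma_1+a_2\sigma_2+a_3\sigma_3),
\end{equation}
\begin{align*}
a_0&=w(p-\eta^2)+g^2(p+\eta^2),& a_1&=-\eta u(s^2+g^2),\\
a_2&=4g\eta p,& a_3&=2gk_1(\eta^2-k_2^2).
\end{align*}
The coefficient $a_2$ is the obstruction to the Bethe ansatz. We therefore
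superpose a continuum of plane waves, with an amplitude $F(\theta)\in\CC^2$
subject to
\begin{equation}\label{FE}
F(-\theta)=-K(k_2)F(\theta),\qquad F(\tfrac\pi2-\theta)=-Y(u)F(\theta).
\end{equation}
Four applications of these equations give
\begin{equation}\label{shift}
F(\theta-\pi)=AF(\theta),\qquad F(\theta+\pi)=A^TF(\theta).
\end{equation}

Let $\Sigma$ be the strip $0\le\re\theta\le\pi/4$, with the open upper half
of its left edge and the open lower half of its right edge removed. It is a
fundamental domain for the two reflections in \eqref{FE}, and $w^2$ maps it
bijectively onto $\CC$.

\begin{defi}
A solution of \eqref{FE} is \emph{bounded} if it is bounded as
$|\im\theta|\to\infty$ in $\Sigma$. It is \emph{regular at}
$\theta\in\Sigma$ if it is holomorphic at the five points $\pm\theta$,
$\frac\pi2\pm\theta$, $\theta-\frac\pi2$. It is \emph{regular} if this holds
for all $\theta\in\Sigma$, that is, if it is holomorphic on
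\[
\widehat\Sigma=\{-\tfrac\pi2<\re\theta<\tfrac{3\pi}4\}
\cup\big(-\tfrac\pi2-i[0,\infty)\big)\cup\big(\tfrac{3\pi}4+i[0,\infty)\big).
\]
\end{defi}
Since $K\to\sigma_1$ and $Y\to1$ at infinity, a bounded solution is bounded
at the ends of every vertical strip. By \eqref{A} and \eqref{shift} it
satisfies there
\begin{equation}\label{decay}
F(\theta)-F(\theta-2\pi)=O(e^{-2|\im\theta|}).
\end{equation}
Let $C_+$ come down the line $\re\theta=7\pi/8$ to a large height, run
horizontally to $\re\theta=-9\pi/8$, and go up again. Let $C_-$ be its image
under $\theta\mapsto\pi/4-\theta$. We call the vertical parts \emph{legs}.

\begin{lem}\label{somm}
Let $F$ be a bounded solution of \eqref{FE}, holomorphic for large
$|\im\theta|$. Then
\begin{equation}\label{psi}
\Psi_E(x)=\int_{C_++C_-}e^{-i\bk\cdot x}F(\theta)\,d\theta
\end{equation}
satisfies $-\Delta\Psi_E=E\Psi_E$ and \eqref{bc}.
\end{lem}
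\prf For $x\in\overline\Lambda\setminus\{0\}$ the exponential decays doubly
exponentially along the legs, so we may differentiate under the integral.
By \eqref{FE}, $F_1-F_2$ and $(k_2-i\eta)(F_1+F_2)$ are invariant under
$\theta\to-\theta$, while $(u-ig)F_1$ and $uF_2$ are invariant under
$\theta\to\pi/2-\theta$. Each expression in \eqref{bc} is thus the integral
of a function invariant under one reflection. That reflection reverses
$d\theta$, and it maps $C_+$ to a contour which can be slid onto $C_-$ with
its legs in the region of decay. The two halves of the integral cancel.\finprf

Attractive couplings allow two kinds of \emph{cluster waves}:
\begin{itemize}
\item a trapped particle and a free one, $e^{-i\bk\cdot x}(1,1)^T$ with
$k_2=i\eta$ and $k_1=\pm\sqrt{E+\eta^2}$, if $\eta<0$ and $E>-\eta^2$;
\item a dimer, $e^{-i\bk\cdot x}(1,0)^T$ with $u=ig$ and
$s=\pm\sqrt{2E+g^2}$, if $g<0$ and $E>-g^2/2$.
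\end{itemize}
Under these conditions we call the channel \emph{open}. The upper sign gives
the incoming wave, whose angle lies in $\widehat\Sigma$. The lowest threshold
is $E_*=-\max(\eta_-^2,g_-^2/2)$, where $x_-=\max(-x,0)$.

\subsection{Explicit solution}

Taking determinants in \eqref{A} gives $\sum_ja_j^2=P$, where
$P=(k_1^2+\eta^2)(k_2^2+\eta^2)(s^2+g^2)(u^2+g^2)$. Hence
$Q=a_0^2+a_1^2+a_3^2$ is a polynomial in $w$. We work on the curve
\begin{equation}\label{curve}
y^2=Q(w)=\tfrac14\big((E+2\eta^2)^2-w^2\big)\big(w^2+2g^2E+g^4\big)
-4g^2\eta^2(E^2-w^2).
\end{equation}
We also need the cubics
\[
N=w(k_1+i\eta)+g^2(k_1-i\eta),\qquad M=s(p-\eta^2)-ig(p+\eta^2),
\]
which satisfy
\begin{equation}\label{NM}
a_0-ia_1=(k_2+i\eta)N,\qquad a_0-ia_3=(u+ig)M .
\end{equation}

We call $E\neq0$ \emph{generic} if $Q$ has four simple roots and $k_2uNMP$
has only simple zeros in $\theta$. All but finitely many energies are
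generic. Indeed, the discriminant of $Q$ is a polynomial in $E$, and it is
non-zero for $E>0$ because then $Q(0)>0$. The cubics $N$ and $M$ are
irreducible, since on their zero sets $k_2^2$ and $u^2$ are rational functions
of $k_1$ and $s$, respectively, with a simple pole. So $k_2uNMP=0$ is a union
of distinct lines and irreducible cubics, on none of which $k_1^2+k_2^2$ is
constant. It meets all but finitely many conics $k_1^2+k_2^2=E$ transversally.

For generic $E$ the solution is built from the following data.

\emph{Uniformization.} Let $\vartheta_j$ be the Jacobi theta functions with
quasi-periods $\pi$ and $\pi\tau$. Since $Q$ is even, \eqref{curve} is
parametrized by Jacobi's function sd: for suitable constants $\tau,c,c'$,
\[
w=c\,\frac{\vartheta_1(z)}{\vartheta_3(z)},\qquad y=c'\,\frac{dw}{dz}.
\]
The shifts by $\pi$ and $\pi\tau$ both act as $(w,y)\to(-w,-y)$. The two
points of the curve over a given $\theta$ are $z$ and $\pi-z$. We write
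$\equiv$ for equality modulo $\pi\ZZ+\pi\tau\ZZ$, and
$z_\infty=\frac\pi2(1+\tau)$ for the zero of $\vartheta_3$.

\emph{The contour.} Let $\Gamma$ be a vertical line in the interior of
$\Sigma$, oriented downwards, which avoids the zeros of $NMPQ$. It cuts
$\Sigma$ into a left part $\Sigma_l$ and a right part $\Sigma_r$. Choose along
$\Gamma$ a continuous lift $z(\theta)$ and a continuous branch of
\[
\gamma=\arctan\frac{y}{a},\qquad a=a_0-ia_1-ia_3 .
\]

\emph{The marked points.} Put
\[
\rho_l=\frac{2ND}{k_2+i\eta},\qquad \rho_r=\frac{MD}{u+ig}.
\]
Let $\theta_1,\dots,\theta_m$ be the zeros of $\rho_l$ in $\Sigma_l$ together
with those of $\rho_r$ in $\Sigma_r$. Choose $z_j$ with coordinates
$(w_j,y_j)$, where $w_j=w(\theta_j)$ and, all quantities being taken at
$\theta_j$,
\begin{equation}\label{marked}
y_j=\begin{cases}
-a_3&\text{if }N=0,\\
a_1&\text{if }M=0,\\
-ia_2&\text{if }(k_1+i\eta)(u+ig)=0,\\
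ia_2&\text{if }(k_2+i\eta)(s+ig)=0 .
\end{cases}
\end{equation}

With $\zeta=\vartheta_1'/\vartheta_1$ we now define
\begin{gather}
h(z)=\exp\Big\{\frac1{2\pi}\int_\Gamma\gamma(z')
\big[\zeta(z'-z)-\zeta(z'+z)\big]dz'\Big\}
\prod_{j=1}^m\frac{\vartheta_1(z-z_j)}{\vartheta_1(z-z_\infty)},\label{h}\\
Z=\frac1\pi\int_\Gamma\gamma\,dz+\sum_{j=1}^m(z_j-z_\infty).\label{Z}
\end{gather}
Finally, introduce the row vectors $v_l,v_r$ and the factors $n_l,n_r$ by
\begin{gather*}
v_lF=N(F_1-F_2)+i(a_3+y)\frac{F_1+F_2}{k_2+i\eta},\qquad
v_rF=MF_2+i(a_1-y)\frac{F_1}{u+ig},\\
n_{l,r}^2=\frac1{\rho_{l,r}}\prod_{j=1}^m(w^2-w_j^2).
\end{gather*}
We show in appendix \ref{appA} that the signs of the square roots can be
chosen so that $n_rv_r=e^{i\gamma}n_lv_l$ on the lift of $\Gamma$. We put
$\omega(z)=n_lv_l/h(z)$ over $\Sigma_l$ and $\omega(z)=n_rv_r/h(z)$ over
$\Sigma_r$. Locally, all these data can be chosen continuous in $E$.

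\begin{theo}\label{reduction}
Let $E$ be generic. The row vector $\omega$ has no jump across $\Gamma$, and
$\lambda(z)=\omega(z)F(\theta)$ defines a bijection from the meromorphic
solutions of \eqref{FE} onto the functions, meromorphic for
$z\not\equiv z_\infty$, which satisfy
\begin{equation}\label{quasi}
\lambda(z+\pi)=-\lambda(z),\qquad\lambda(z+\pi\tau)=-e^{-2iZ}\lambda(z).
\end{equation}
$F$ is regular at $\theta\in\Sigma$ if and only if $\lambda$ is holomorphic at
the points over $\theta$. $F$ is bounded if and only if $\lambda$ is
holomorphic at $z_\infty$, and this holds as soon as $F=o(|w|)$ in $\Sigma$.
\end{theo}
The proof is in appendix \ref{appA}. If $\vartheta_3(Z)\ne0$, the solution of
\eqref{quasi} with a single simple pole, of residue $1$ at the origin, is the
Szeg\H o kernel
\begin{equation}
\cK(z)=\frac{\vartheta_1'(0)\,\vartheta_3(z+Z)}{\vartheta_1(z)\,\vartheta_3(Z)}.
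\end{equation}

\subsection{Bound states}

\begin{theo}\label{bound}
Let $E$ be generic.

(i) If $E<E_*$, then $E$ is an eigenvalue of $H$ in the even two-particle
sector if and only if $\vartheta_3(Z)=0$. The eigenvalue is then simple, and
its eigenfunction is \eqref{psi} with $\lambda$ an exponential.

(ii) If $E>E_*$, then $\vartheta_3(Z)\neq0$.
\end{theo}
\prf By Fourier expansion, \eqref{quasi} has a non-zero entire solution
exactly when $Z\equiv z_\infty$, and this solution is a multiple of one
exponential $e^{i(2j+1)z}$. So $\vartheta_3(Z)=0$ if and only if there is a
non-zero bounded regular $F$, which is then unique up to a factor. Suppose
first that such an $F$ exists.

Let $E>0$. The function $\beta(\theta)=F(\bar\theta)^\dagger F(\theta)$ is
invariant under both reflections, because $K(-q)K(q)=Y(-q)Y(q)=1$. It is
therefore entire and bounded, hence constant. On the real axis $\beta=|F|^2$.
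Far up the right edge of $\Sigma$ we have $\bar\theta=\pi/2-\theta$ and
$S(u)>0$, so that $\beta=-S(u)|F_1|^2-|F_2|^2\le0$. Thus $F=0$, a
contradiction.

Let $E<0$. Now $e^{-i\bk\cdot x}$ decays exponentially in $\Lambda$ whenever
$\re\theta\in(\frac{3\pi}4,\frac{3\pi}2)+2\pi\ZZ$. Move the legs of $C_\pm$ to
two lines $\re\theta=\alpha$ and $\re\theta=\alpha-2\pi$ free of poles, with
$\frac{3\pi}4<\alpha<\frac{3\pi}2$. This gives
\begin{equation}\label{neg}
\Psi_E=\int_{\alpha-i\infty}^{\alpha+i\infty}e^{-i\bk\cdot x}
\big[F(\theta-2\pi)-F(\theta)\big]d\theta
+2\pi i\sum\operatorname{Res}\,e^{-i\bk\cdot x}F,
\end{equation}
a finite sum over the poles between the lines. By \eqref{decay} the integral
is in $H^2(\Lambda)$ and decays exponentially. The residues decay too, except
on the lines $\re\theta=-\pi/2$ and $\re\theta=3\pi/4$. There \eqref{FE} allows
only simple poles at $k_2=i\eta$ and $u=ig$, respectively. By regularity they
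give outgoing cluster waves.

If $E_*<E<0$, Green's formula and \eqref{bc} show that the total outgoing flux
is zero, so these residues vanish. Each open channel gives a marked point
$\theta_j$ on an edge of $\Sigma$, with $k_1=-i\eta$ or $s=-ig$. The absence of
the outgoing pole is the regularity condition at the mirror image of
$\theta_j$ on that edge. By step 3 of appendix \ref{appA}, it forces $h\lambda$
to vanish at the point $(w_j,-y_j)$. This is impossible: $\lambda$ has no
zeros, and the point is not a zero of $h$ because $w_jy_j\neq0$. This proves
(ii).

If $E<E_*$ there are no cluster waves, so $\Psi_E\in H^2(\Lambda)$. We check
that $\Psi_E\ne0$. Along some sequence $\nu\to+\infty$, $F(\theta+i\nu)$
converges locally uniformly to a bounded entire function, that is, to a
constant $F_\infty$. Estimate \eqref{size} below gives $F_\infty\ne0$, and
\eqref{FE} gives $F(\theta-i\nu)\to-F_\infty$. Using \eqref{decay} and sending
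the horizontal parts of $C_\pm$ to infinity, we get
$\Psi_E(0)=-4\pi F_\infty\neq0$.

Conversely, let $\Psi$ be an eigenfunction with $E<E_*$, and put
\[
F_1=(u+ig)\int_0^\infty e^{isx}\Psi_1(x,x)\,dx,\qquad
F_2=u\int_0^\infty e^{isx}\Psi_2(x,x)\,dx .
\]
This $F$ is holomorphic for $-\pi/4<\re\theta<3\pi/4$ and satisfies the second
equation \eqref{FE}. For $|\re\theta|<\pi/4$, test the eigenvalue equation
against $e^{i\bk\cdot x}(1,1)$ and $e^{ik_1x_1}\sin(k_2x_2)(1,-1)$. The first
test gives
\[
F_1+F_2=-2(k_2+i\eta)\int_0^\infty e^{ik_1x}\Psi_1(x,0)\,dx,
\]
and the second shows that $F_1-F_2$ is even in $\theta$. Hence $F$ satisfies
the first equation \eqref{FE} and is holomorphic in the interior of
$\widehat\Sigma$. As no channel is open, it is regular. The traces of $\Psi$
are in $L^2$, so $F=O(|w|^{1/4})$ in $\Sigma$, and $F$ is bounded by theorem
\ref{reduction}. If $F=0$, all traces vanish, and then $\Psi=0$ because $E<0$.
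So $\Psi\mapsto F$ is injective, which completes the proof of (i).\finprf

\section{Scattering theory}\label{scat}

\subsection{Asymptotic theory}

For a symmetric $\varphi\in L^2(\RR^n)$ with inverse Fourier transform
$\check\varphi$, set
\[
W_\pm\varphi=\lim_{t\to\pm\infty}e^{itH}e^{it\Delta}\check\varphi,
\qquad \bS=W_+^*W_- .
\]
For product states these are the Haag--Ruelle limits of
$\Phi^\dagger(t,f_1^t)\cdots\Phi^\dagger(t,f_n^t)$ applied to the vacuum, where
$f^t=e^{it\partial_x^2}f$. We use repeatedly that $x/2t$ tends to the momentum
under the free evolution.

\begin{theo}\label{complete}
The limits $W_\pm$ exist for all $n$ and all real $g,\eta$. If $g,\eta\ge0$,
they are unitary onto $\cH^{(n)}$.
\end{theo}
For regular repulsive potentials such a result is due to Lavine \cite{Lav}.
We use a version of the pseudo-conformal identity \cite{GV}.

\medskip
\prf By time reversal it suffices to treat $t\to+\infty$. Let
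$J=\nabla-ix/2t$. Let $\chi$ be smooth, symmetric, bounded with its derivatives
and zero near the walls, and write $\chi_t(x)=\chi(x/2t)$. If $\psi(t)$ solves
the free equation away from the walls, then
\begin{equation}\label{cook}
(i\partial_t+\Delta)(\chi_t\psi)=\frac1t(\nabla\chi)_t\cdot J\psi
+\frac1{4t^2}(\Delta\chi)_t\,\psi .
\end{equation}
Take $\psi=e^{it\Delta}\check\varphi$, with $\varphi\in C_0^\infty$ supported
where $\chi=1$. Then $\|J\psi\|=O(1/t)$, so the right-hand side is integrable
in $L^2$. This proves existence.

Now let $g,\eta\ge0$ and $\psi(t)=e^{-itH}\psi_0$, with $\psi_0\in H^1$,
$x\psi_0\in L^2$ and $\|\psi_0\|=1$. For a bounded real Lipschitz function
$\mu$ one has
$\partial_t\langle\psi,\mu\psi\rangle=2\im\langle\psi\nabla\mu,\nabla\psi\rangle$.
Truncating $|x|^2$, we find that $x\psi(t)\in L^2$ and
$\partial_t\|x\psi\|^2=4I$, where $I=\im\langle x\psi,\nabla\psi\rangle$. The
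dilation $(U_r\psi)(x)=e^{nr/2}\psi(e^rx)$ multiplies the two parts of $\cE$ by
$e^{2r}$ and $e^r$. Hence
\[
\partial_t\langle\psi,U_r\psi\rangle
=i(e^{2r}-1)\langle\nabla U_{-r}\psi,\nabla\psi\rangle+i(e^r-1)V(U_{-r}\psi,\psi).
\]
Integrating in $t$ and differentiating at $r=0$ gives
$\partial_tI=2\|\nabla\psi\|^2+V(\psi)$. It follows that the non-negative
quantity
\[
t\big(\|J\psi\|^2+V(\psi)\big)=t\,\cE(\psi)-I+\|x\psi\|^2/4t
\]
has derivative $-\|J\psi\|^2$. Therefore
$\delta(t_1)^2=\int_{t_1}^\infty\|J\psi\|^2dt$ is finite. By \eqref{cook} and
the Cauchy--Schwarz inequality, $e^{-it\Delta}\chi_t\psi(t)$ converges.

It remains to bound the mass near the walls. Let $\kappa$ be a smooth even
function with $0\le\kappa\le1$, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. For a wall with unit normal $e$, put
$\mu=\kappa(\sqrt{t_1}\,e\cdot x/2t)$. At some time $t_0\in[t_1,2t_1]$ we have
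$\|J\psi\|\le\delta(t_1)/\sqrt{t_1}$. Apply $\sup|f|^2\le\|f\|\,\|f'\|$ to
$e^{-ix^2/4t_0}\psi$ in the direction $e$. This gives
$\langle\psi,\mu\psi\rangle\le16\,\delta(t_1)$ at time $t_0$. Moreover
\[
|\partial_t\langle\psi,\mu\psi\rangle|
=2|\im\langle\psi\nabla\mu,J\psi\rangle|\le C\sqrt{t_1}\,t^{-1}\|J\psi\| ,
\]
so $\langle\psi,\mu\psi\rangle\le C\delta(t_1)$ for all $t\ge2t_1$. With
$\chi_t=\prod_{\rm walls}(1-\mu)$ we obtain
$\|(1-\chi_t)\psi\|^2\le C\delta(t_1)$, which tends to $0$ as $t_1\to\infty$.
Thus $e^{-it\Delta}\psi(t)$ converges, and the isometry $W_+$ has dense
range.\finprf

\subsection{Scattering matrix}

Let $E>0$ be generic and $\theta,\theta_0\in(0,\pi/4)$. Let $z^1=z(\theta)$ and
$z^2=\pi-z(\theta)$ be the points over $\theta$, and $z_0^1,z_0^2$ those over
$\theta_0$. Let $X(\theta)$ be the matrix with rows $\omega(z^1)$ and
$\omega(z^2)$. It is analytic and invertible on $(0,\pi/4)$, since $yNMD\neq0$
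there. Define
\begin{equation}\label{G}
G(\theta,\theta_0)=X(\theta)^{-1}
\Big[\cK(z^i-z_0^j)\,\frac{dz_0^j}{d\theta_0}\Big]_{i,j=1,2}X(\theta_0).
\end{equation}
By theorems \ref{reduction} and \ref{bound}, its columns extend to bounded
solutions of \eqref{FE}. They are regular except at $\theta_0$, where $G$ has a
simple pole with residue the unit matrix.

We represent an even or odd function of two momenta by the column
$\varphi(\theta)=(\varphi(k_1,k_2),\varphi(k_1,-k_2))^T$, $0<\theta<\pi/4$,
leaving $E$ implicit. Our main result follows; its proof is in appendix
\ref{appB}.

\begin{theo}\label{smatrix}
Let $g,\eta$ be real and non-zero.

(i) In the odd two-particle sector, $\bS$ is multiplication by $-A_-$. In the
even sector, for smooth $\varphi$ with compact support in
$\{E>0\text{ generic}\}\times(0,\pi/4)$,
\begin{equation}\label{S}
(\bS\varphi)(\theta)=\frac{A+A^T}2\,\varphi(\theta)
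-\frac{4g\eta\,k_1k_2}{\pi D}\,\sigma_2\;{\rm p.v.}\!\int_0^{\pi/4}
G(\theta,\theta_0)\varphi(\theta_0)\,d\theta_0 .
\end{equation}

(ii) Let a cluster channel be open at a generic energy of either sign, and let
$\theta_c\in\widehat\Sigma$ be the angle of its incoming wave. Let $z_c$ have
coordinates $(w,-ia_2)$ for the trapped channel and $(w,ia_2)$ for the dimer,
evaluated at $\theta_c$. Then \eqref{psi} with $\lambda=\cK(z-z_c)$ is the even
scattering state of this channel: as $t\to-\infty$, its wave packets reduce to
the incoming cluster. For $E>0$ the amplitude of the outgoing free pair is
$(A^T-A)F(\theta)$.

In both cases the cluster waves are residues of the integrand of \eqref{psi}.
\end{theo}

\subsection{Conserved charges}

Let $g,\eta>0$. For a bounded symmetric function $b$ of the momenta, write
$b^\pm=W_\pm bW_\pm^*$. To pass from $n$ to $n+1$ particles we add a distant
one. The next lemma is proved in appendix \ref{appC}.

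\begin{lem}\label{cluster}
Let $\psi\in\cH^{(n)}$, let $\hat f\in C_0^\infty$ be supported in $q>0$ or in
$q<0$, and put $\psi_L=\Phi^\dagger(f(\cdot-L))\psi$. Then
\[
\lim_{L\to+\infty}\langle\psi_L,b^+\psi_L\rangle
=\int|\hat f(q)|^2\langle\psi,b_q^+\psi\rangle\,dq ,
\]
where $b_q=b(\cdot,q)$ for $q>0$ and
$b_q=|T(q)|^2b(\cdot,q)+|R(q)|^2b(\cdot,-q)$ for $q<0$.
\end{lem}

\begin{theo}\label{charges}
Let $g,\eta>0$ and $n\ge2$. If $b,b'$ are bounded symmetric functions on $\RR^n$
with $b\,\bS=\bS\,b'$, then $b=b'$ almost everywhere, and $b$ is a function of
$k_1^2+\dots+k_n^2$.
\end{theo}
\prf Let $n=2$. The identity holds on almost every energy shell. For
$\theta\ne\theta_0$, only the integral in \eqref{S} contributes to the kernel
of $\bS$. After multiplication by $\theta-\theta_0$ that kernel is real analytic
on $(0,\pi/4)^2$, and on the diagonal it is a non-zero multiple of $\sigma_2$.
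Its off-diagonal entries are therefore non-zero almost everywhere. So
$b(\bk)=b'(\bk')$ for almost all $\bk,\bk'$ on the shell with $k_1k_2$ and
$k_1'k_2'$ of opposite signs. This means that
$b=\operatorname{diag}(c_1,c_2)$ and $b'=\operatorname{diag}(c_2,c_1)$, with
constants $c_j$. In the even sector it follows that $(c_1-c_2)\bS_{11}=0$. Now
$\bS_{11}$ is multiplication by $(a_0+ia_3)/D$ plus an operator with locally
bounded kernel. It is not zero, so $c_1=c_2$.

Assume the theorem for $n$, and let $b^+=b'^-$ on $\cH^{(n+1)}$. Take $\hat f$
supported in $q>0$. Apply lemma \ref{cluster} to $b^+$, and its complex
conjugate, which exchanges $W_+$ and $W_-$ and reverses the momenta, to
$b'^-$. We get
\[
\Big(\int|\hat f(q)|^2\,b(\cdot,q)\,dq\Big)^+=\tilde b^{\,-}
\quad\text{on }\cH^{(n)}
\]
for some bounded symmetric $\tilde b$. Hence $b(\cdot,q)$ is $O(n)$-invariant
for almost all $q>0$, and by parity for almost all $q<0$. For $n\ge2$, $O(n)$
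and the permutations generate $O(n+1)$. So $b$ is a function of the energy. It
commutes with the unitary $\bS$, whence $b'=b$.\finprf

\section{Discussion and conclusions}\label{disc}

The amplitudes of \cite{CMR} conserve every symmetric function of the $|k_j|$.
By theorem \ref{charges}, they are not those of the local model \eqref{energy}
for any $g,\eta>0$ and $n\ge2$. Likewise the charges $\sum_jk_j^{2r}$ of
\cite{CMRlet} are not conserved for $r\ge2$.

One step of \cite{CMR} that fails is theorem 3.1 of the arXiv version. It
asserts that the states with particles on prescribed sides of the impurity are
dense. By lemma 3.2 of the same paper, different prescriptions give orthogonal
subspaces, so none of them is dense. Calculations with all particles on one
side do not see the configurations $x_i=-x_j$, where the local model differs
from the integrable mirror model.

We mention two checks, which play no role in the proofs. For small couplings,
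the kernel in \eqref{S}, written in signed momenta, formally reduces to
$4ig\eta/[\pi(k_1k_2+k_1'k_2')]$. This is the second Born term. For
$g=-\eta=1$, the operator \eqref{ham} is the helium-like ion of unit charge
studied in \cite{Ros}, whose ground state energy is close to $-1.2946$ in our
units. A numerical quadrature of \eqref{Z} at this energy gives
$Z\equiv z_\infty$ to better than $10^{-3}$ of a period.

Several questions remain. We have no closed formula for $\bS$ when $n\ge3$, and
completeness is proved only for $g,\eta\ge0$. Theorem \ref{bound} says nothing
about the finitely many non-generic energies. We have not considered the
classical equation, nor the more general defects of \cite{CMRlet}.

\appendix

\section{Proof of theorem \ref{reduction}}\label{appA}

\emph{Step 1: the relation between the two sides.} The matrix
$B(y)=a_0+i(a_1\sigma_1+a_3\sigma_3)-y\sigma_2$ has determinant $Q-y^2=0$. By
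\eqref{A} and \eqref{NM},
\begin{gather*}
B(-ia_2)=DA,\qquad B(ia_2)=DA^T,\\
(1,-1)B=(k_2+i\eta)v_l,\qquad (0,1)B=(u+ig)v_r .
\end{gather*}
So $v_l$ and $v_r$ are proportional. Comparing their second entries, and using
\eqref{NM} again, we find
\begin{equation}\label{ratio}
v_l=-\frac{a-iy}{(k_2+i\eta)M}\,v_r,\qquad a^2+y^2=2(k_2+i\eta)(u+ig)NM .
\end{equation}
In particular $\gamma$ is finite on $\Gamma$.

The function $\rho_l$ is invariant under $\theta\to-\theta$, and $\rho_r$ under
$\theta\to\pi/2-\theta$. Thus $n_l^2$ and $n_r^2$ are holomorphic functions of
$w^2$, without zeros, on the simply connected regions $w^2(\Sigma_l)$ and
$w^2(\Sigma_r)$. They have holomorphic square roots there. By \eqref{ratio},
the ratio of $n_rv_r$ to $n_lv_l$ has square $(a+iy)/(a-iy)=e^{2i\gamma}$, and
it is inverted by $y\to-y$. We fix the signs so that it equals $e^{i\gamma}$ on
the chosen lift of $\Gamma$. It then equals $e^{-i\gamma}$ on the other sheet.

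\emph{Step 2: the functional equations.} Put $\xi_l=(F_1+F_2)/(k_2+i\eta)$ and
$\xi_r=F_1/(u+ig)$. Let $f=n_lv_lF$ over $\Sigma_l$ and $f=n_rv_rF$ over
$\Sigma_r$. The values of $f$ on the two sheets determine $F$.

The first equation \eqref{FE} says that $F_1-F_2$ and $\xi_l$ are even in
$\theta$, that is, functions of $w$. So are $N$ and $a_3$. The equation is
therefore equivalent to $f$ being a single-valued meromorphic function of
$(w,y)$ over $\Sigma_l$.

Near the right edge, $w$ is a local coordinate. The second equation says that
$\xi_r$ is even and $F_2$ is odd in $w$. As $M$ is even and $a_1$ is odd, it is
equivalent to $f(-w,-y)=-f(w,y)$.

A solution near $\overline\Sigma$ extends uniquely to $\CC$ by reflections.
Hence the meromorphic solutions of \eqref{FE} correspond bijectively to the
piecewise meromorphic functions on $z\not\equiv z_\infty$ which have the jumps
of step 1 and satisfy $f(z+\pi)=f(z+\pi\tau)=-f(z)$.

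By the Plemelj formula, $h$ has the same jumps, since $\Sigma_r$ lies on the
positive side of $\Gamma$ and the exponent in \eqref{h} is odd. From
$\zeta(z+\pi\tau)=\zeta(z)-2i$ we get $h(z+\pi)=h(z)$ and
$h(z+\pi\tau)=e^{2iZ}h(z)$. So $\lambda=f/h$ has no jump and satisfies
\eqref{quasi}. This is the stated bijection.

\emph{Step 3: regularity.} $F$ is regular at $\theta$ if and only if
\[
F,\qquad K(k_2)F,\qquad Y(u)F,\qquad Y(s)K(k_2)F,\qquad K(k_1)Y(u)F
\]
are holomorphic at $\theta$. We use that $\alpha(w)+y\beta(w)$ is holomorphic
at all points over a value of $w$, branch points included, if and only if
$\alpha$ and $\beta$ are holomorphic there.

Let $\theta\in\Sigma_l$ with $(k_1+i\eta)(s+ig)(u+ig)\ne0$. Then regularity means
that $F_1-F_2$ and $\xi_l$ are holomorphic. On the other hand, $f$ is
holomorphic if and only if $N(F_1-F_2)$ and $\xi_l$ are. If $N\neq0$ the
conditions agree. At a simple zero of $N$, regularity requires in addition that
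$N(F_1-F_2)$ vanish, that is, that $f=0$ at $y=-a_3$. On $\Sigma_r$ the same
argument applies to $F_2$, $\xi_r$ and $M$, with $y=a_1$.

At the remaining marked points exactly one factor of $P$ vanishes and
$NM\neq0$. There $f$ is holomorphic if and only if $F$ is. Suppose that
$k_1=-i\eta$ or $u=-ig$. One factor of $A$ has a simple pole and the other three
are invertible. Regularity therefore requires in addition that $(DA)F=0$ at
$\theta_j$, that is, $B(y_j)F=0$. If $k_2=-i\eta$ or $s=-ig$, the same holds
with $A^T$. The matrix $B(y_j)$ has rank one, and $v_l,v_r\ne0$ because
$NM\ne0$. So the additional condition is $f(z_j)=0$.

Since $h$ has simple zeros exactly at the $z_j$ and their translates,
regularity is in every case equivalent to holomorphy of $\lambda$.

\emph{Step 4: infinity.} Let $\varrho=e^{|\im\theta|}\to\infty$ in $\Sigma$,
keeping $z$ in a bounded set. Then $|N|,|M|\asymp\varrho^3$,
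$|y|\asymp\varrho^4$, $|\rho_{l,r}|\asymp\varrho^6$ and $a_1,a_3=O(\varrho^3)$.
It follows that $|f(z)|+|f(\pi-z)|\asymp|w|^m|F|$.

At the ends of $\Gamma$ we have $y^2/a^2\to1$. There $\gamma$ is analytic in
$w^{-1/2}$, hence H\"older continuous in $z$. Both ends are $\equiv z_\infty$,
which is a half-period. So the logarithmic end-point singularities of the two
Cauchy integrals in \eqref{h} cancel, the exponent is bounded, and
$|h|\asymp|w|^m$. Therefore
\begin{equation}\label{size}
|\lambda(z)|+|\lambda(\pi-z)|\asymp|F(\theta)| .
\end{equation}
As $w$ has a simple pole at $z_\infty$, the last assertion follows from the
removable singularity theorem.\finprf

\section{Proof of theorem \ref{smatrix}}\label{appB}

\emph{Odd sector.} Give the wave $e^{-i\bk\cdot x}$ an amplitude $c(\theta)$,
with $c(-\theta)=K(k_2)c(\theta)$ and $c(\frac\pi2-\theta)=Y_-(u)c(\theta)$.
Because $A_-=A_-^T$, these rules are consistent on the eight images of $\theta$
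modulo $2\pi$, and the sum of the eight waves satisfies the boundary
conditions. In $\Lambda$, a packet of waves $e^{-i\bk\cdot x-iEt}$ retains only
the directions $\theta\in(0,\pi/4)$ as $t\to-\infty$, and only the opposite ones
as $t\to+\infty$. The incoming amplitude is $c(\theta)=-\varphi(\theta)$ and the
outgoing one is $A_-c(\theta)$. Hence $\bS=-A_-$.

\emph{Even sector.} Apply lemma \ref{somm} to
\[
F(\theta)=\frac1{2\pi i}\int_0^{\pi/4}G(\theta,\theta_0)\varphi(\theta_0)\,d\theta_0,
\]
and put $\Psi(t)=\frac1{2\pi}\int e^{-ik^2t}\Psi_E\,k\,dk$. The function $F$ has
continuous boundary values on both sides of the real axis, and all bounds are
uniform on the support of $\varphi$. Move the horizontal parts of $C_\pm$ to
$\RR\pm i0$. This leaves three kinds of terms.

(a) \emph{Residues.} By regularity and \eqref{FE}, $F$ has no non-real poles
in $-\pi<\re\theta<5\pi/4$. The only poles that can be crossed are simple. They
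lie at $\theta=-\pi+i\nu$ with $k_2=i\eta$, if $\eta<0$, and at
$\theta=5\pi/4-i\nu$ with $u=ig$, if $g<0$; here $\nu>0$. They give packets of
outgoing cluster waves. These are in $H^2(\Lambda)$ and leave $\Lambda$ as
$t\to-\infty$. As $t\to+\infty$ they stay near an edge of $\Lambda$, so they
become orthogonal to every free packet.

(b) \emph{Legs.} The two legs of $C_+$ combine into one integral along
$\theta=7\pi/8+i\nu$, $\nu>0$, with amplitude $F(\theta-2\pi)-F(\theta)$. Fix
$\nu$, and put $e=(\cos\theta,\sin\theta)$ and $\xi=ke-k'\bar e$. For $k,k'$ in a
compact subset of $(0,\infty)$,
\[
\Big|\int_\Lambda e^{-i\xi\cdot x}dx\Big|=\frac1{|\xi_1|\,|\xi_1+\xi_2|}
\le\frac C{(k-k')^2\cosh^2\nu+\sinh^2\nu}.
\]
Schur's test then gives
\[
\Big\|\int e^{-ik^2t-ik\,e\cdot x}c(k)\,dk\Big\|_{L^2(\Lambda)}
\le C(\sinh2\nu)^{-1/2}\|c\|_{L^2}.
\]
Two derivatives in $x$ cost a factor $e^{2\nu}$, which \eqref{decay} compensates.
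The bound is integrable in $\nu$, so the legs contribute a function in
$H^2(\Lambda)$. For fixed $\nu>0$ the packet decays exponentially in $x$,
uniformly in $t$, and it tends to $0$ pointwise as $|t|\to\infty$ by the
Riemann--Lebesgue lemma. By dominated convergence, the legs tend to $0$ in
$L^2(\Lambda)$. The same holds for $C_-$.

(c) \emph{Horizontal parts.} They form a free packet with bounded, compactly
supported amplitude. For $\theta\in(0,\pi/4)$, the amplitude that survives as
$t\to-\infty$ is $F(\theta-i0)-F(\theta+i0)=\varphi(\theta)$. By \eqref{shift},
the one that survives as $t\to+\infty$ is
\begin{equation}\label{out}
F(\theta+\pi-i0)-F(\theta-\pi+i0)=A^TF(\theta-i0)-AF(\theta+i0).
\end{equation}

Thus $\Psi(t)$ is in $H^2(\Lambda)$, satisfies \eqref{bc} and solves the
Schr\"odinger equation. It represents $e^{-itH}W_-\varphi$, and $\bS\varphi$ is
given by \eqref{out}. The Plemelj formula and $A^T-A=-2ia_2\sigma_2/D$ turn
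\eqref{out} into \eqref{S}.

\emph{Incoming clusters.} Let $\lambda=\cK(z-z_c)$. If $E<0$, then
$z_c\equiv z_j$ for the marked point $\theta_j=\theta_c+\pi/2$ (trapped channel)
or $\theta_j=\theta_c-\pi/2$ (dimer). So $f=h\lambda$ is holomorphic and non-zero
at $z_j$. By step 3 of appendix \ref{appA}, the only pole of $F$ in
$\widehat\Sigma$ is a simple one at $\theta_c$. By \eqref{neg}, $\Psi_E$ is the
sum of the incoming cluster wave, outgoing cluster waves and an exponentially
decaying term. Wave packets of the last term tend to $0$ as $|t|\to\infty$.

If $E>0$, then $\theta_c$ is on an edge of $\Sigma$. There $-ia_2=a_3$ for the
trapped channel, and $ia_2=-a_1$ for the dimer. The formula for $v_l$ shows that
in the first case $\xi_l$ has a simple pole and $F_1-F_2$ has none. In the
second case the same holds for $\xi_r$ and $F_2$. So $F$ has a simple pole at
$\theta_c$, which gives the incoming wave, and none at the mirror image of
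$\theta_c$ on that edge. Besides those in (a), the only other poles crossed are
$\pm(\theta_c-\pi/2)$ in the first case, and $-\theta_c$, $\theta_c+\pi/2$ in
the second. Their residues decay exponentially in $\Lambda$. We conclude as in
(a)--(c). Since $F$ now has no jump on the real axis, there is no incoming free
pair, and \eqref{out} equals $(A^T-A)F$.\finprf

\section{Proof of lemma \ref{cluster}}\label{appC}

By theorem \ref{complete} and density, we may take $\psi=W_+\varphi$ with
$\varphi\in C_0^\infty$ supported away from the walls. Choose a symmetric
$\chi\in C_0^\infty$, zero near the walls and equal to $1$ near the support of
$\varphi$. Let $x\in\RR^n$, and let $x_0$ be the position of the added particle.
Put $\epsilon_j=1$ if $0<x_j<x_0$, $\epsilon_j=-1$ if $x_0<x_j<0$, and
$\epsilon_j=0$ otherwise. Let $(c_+,c_-)$ be $(1,R(-q))$ for $x_0>0$ and
$(T(-q),0)$ for $x_0<0$. Define $v_L(t)$ as $\sqrt{n+1}$ times the
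symmetrization of
\begin{multline*}
\chi(x/2t)\int\frac{d^nk\,dq}{(2\pi)^{(n+1)/2}}\,
\frac{\varphi(k)\hat f(q)e^{-iqL}}{\prod_{j:\,k_j>0}S(q-k_j)}\,
e^{ik\cdot x-i(k^2+q^2)t}\\
\times\sum_\pm c_\pm e^{\pm iqx_0}\prod_{j=1}^nS(\pm q-k_j)^{\epsilon_j}.
\end{multline*}
The cut-off removes all walls except $x_0=0$ and $x_0=x_j$. At the first, the
$c_\pm$ ensure continuity and the jump condition. At the second, the factors $S$
ensure them after symmetrization. So $v_L$ is bounded in $H^1$, and
$(i\partial_t-H)v_L$ consists of bulk and wall terms that all contain a
derivative of $\chi$. Integration by parts in $k$ and Plancherel's theorem in
$q$ give
\[
\|(i\partial_t-H)v_L\|_{H^{-1}}\le Ct^{-2},\qquad t\ge1,
\]
uniformly in $L$. Interpolating between $H^1$ and $H^{-1}$, we see that
$e^{itH}v_L(t)$ converges in $L^2$ at the rate $t^{-1/2}$, uniformly in $L$. Call
the limit $W_+\varphi_L$.

Next let $\tilde v_L(t)=\Phi^\dagger(f^t(\cdot-L))e^{-itH}\psi$. By \eqref{comm},
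\[
\|(i\partial_t-H)\tilde v_L\|_{H^{-1}}^2\le C|f^t(-L)|^2
+C\int|f^t(x-L)|^2\,\|\Phi(x)e^{-itH}\psi\|^2dx .
\]
This tends to $0$ boundedly as $L\to\infty$. Hence
$\tilde v_L(t)-e^{-itH}\psi_L\to0$ for each fixed $t$.

For fixed $t$ and $L\to\infty$, only the wave $e^{iqx_0}$, with $x_0$ to the right
of $0$ and of all the $x_j$, contributes to $v_L(t)$. Its factors $S$ cancel the
denominator unless some $x_j$ and $k_j$ have opposite signs, and that part tends
to $0$ as $t\to\infty$. Therefore
\[
\lim_{t\to\infty}\limsup_{L\to\infty}\|v_L(t)-\tilde v_L(t)\|=0,
\qquad\text{and so}\qquad W_+^*\psi_L-\varphi_L\to0 .
\]

Finally, $\varphi_L$ is obtained by keeping the outgoing waves in each region
between the walls. It is $\sqrt{n+1}$ times the symmetrization of
$e^{\mp i|q|L}\,\Xi(k,q)$, where $\Xi$ is independent of $L$ and symmetric in $k$.
If $\hat f$ is supported in $q>0$, then $|\Xi|^2=|\varphi(k)\hat f(q)|^2$.
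Otherwise
\[
|\Xi|^2=|\varphi(k)|^2\big(|T(q)\hat f(q)|^2+|R(q)\hat f(-q)|^2\big).
\]
In $\int b\,|\varphi_L|^2$ the cross terms tend to $0$ by the Riemann--Lebesgue
lemma. The limit is $\int b\,|\Xi|^2$, as claimed.\finprf

\end{document}
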